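\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The commuting graph of a random $p$-group]{There is a sharp threshold for the connectivity of the commuting graph of a random $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a random $m$-generator $p$-group of class $2$ with centre of rank $m-d$ almost surely has disconnected commuting graph if $d\le 2$ and connected commuting graph if $d\ge 4$, and we find the limiting probability of connectivity when $d=3$. We also determine the diameter asymptotically as $d$ grows. This proves a conjecture of Hegarty and Zhelezov.
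\end{abstract}
\maketitle

\section{Introduction}

The \emph{commuting graph} $\Gamma(G)$ of a group $G$ has vertex set $G\setminus Z(G)$, with an edge between each pair of distinct commuting elements. Iranmanesh and Jafarzadeh \cite{IJ} conjectured that connected commuting graphs of finite groups have bounded diameter. Morgan and Parker \cite{MP} proved this for groups with trivial centre. In general it is false: Giudici and Parker \cite{GP} constructed $m$-generator special $2$-groups with centre of rank $m-2$ whose commuting graphs are connected and have unbounded diameter. Cutolo \cite{C} later generalized the construction and found the exact diameters.

These examples grew out of a proposal of Hegarty and Zhelezov \cite{HZ}, who expected that a group of class $2$ with \emph{random} commutator relations would be a counterexample. For each $k\ge2$ they defined random $2$-groups $G_{m,k}$ and conjectured that $\Gamma(G_{m,k})$ is almost surely connected of diameter $k$. They showed that the diameter is almost surely at least $k$ and that one component contains almost all the vertices, but left connectivity open. On the basis of simulations they also suggested that the model has a sharp connectivity threshold. The difficulty is that a graph with about $2^m$ vertices is determined by $O(m^3)$ random bits, so its edges are far from independent. In this article we prove the conjecture and locate the threshold exactly.

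Fix a prime $p$. For $r\ge 2$, let $H_{m,r}$ be the central extension of $\GF(p)^m$ by $\GF(p)^r$ whose cocycle is a uniformly random bilinear map. Put $d=m-r$, which may depend on $m$. An event holds \emph{almost surely} if its probability tends to $1$ as $m\to\infty$. Set
$$\kappa=\prod_{i\ge1}(1-p^{-i}),\qquad \lambda_p=\frac{\kappa^{\,p^2+p+1}}{(1-p^{-1})(1-p^{-2})(1-p^{-3})}.$$

\begin{theorem}\label{threshold} Let $\Gamma=\Gamma(H_{m,r})$.
\begin{enumerate}
\item[(i)] If $d\le 2$, then $\Gamma$ is almost surely disconnected.
\item[(ii)] If $d=3$, then the number of components of $\Gamma$, minus one, converges in distribution to a Poisson variable of mean $\lambda_p$. In particular, the probability that $\Gamma$ is connected tends to $e^{-\lambda_p}$.
\item[(iii)] If $d\ge4$, then $\Gamma$ is almost surely connected.
\end{enumerate}
In cases {\rm(ii)} and {\rm(iii)}, almost surely every component has diameter $O(m)$.
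\end{theorem}

\begin{theorem}\label{diameter} There is an absolute constant $d_0$ such that, if $d_0\le d\le m-2$, then almost surely
$$\frac{m}{d+2\sqrt d}\le \operatorname{diam}\Gamma(H_{m,r})\le\left\lceil\frac{m}{d-10\sqrt d}\right\rceil .$$
\end{theorem}

The commutator map of $G_{m,k}$ has the same distribution as that of $H_{m,r}$ with $p=2$ and $d/m$ tending to a limit strictly between $1/k$ and $1/(k-1)$. So the next statement, which is immediate from Theorem~\ref{diameter}, contains the Hegarty--Zhelezov conjecture.

\begin{corollary} If $k\ge2$ and $d/m\to\alpha$ with $1/k<\alpha<1/(k-1)$, then $\Gamma(H_{m,r})$ is almost surely connected of diameter $k$.
\end{corollary}

The groups in \cite{GP} have $d=2$, so they are exceptional among groups with their parameters. For each fixed $d\ge4$, on the other hand, the typical group has a connected commuting graph with diameter of order $m$; the lower bound is Lemma~\ref{lower}. At most $p^{m^2+r^2}$ commutator maps with zero radical belong to one isomorphism class of groups. Taking $d\in\{4,5\}$, we therefore obtain at least $p^{N^3/16-O(N^2)}$ groups of order $p^N$ whose commuting graphs are connected of diameter at least $N/20$. For bounded $d$ our results give the diameter only up to a constant factor, and we leave the following open.

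\begin{conjecture} For fixed $d\ge4$, the ratio $\operatorname{diam}\Gamma(H_{m,r})/m$ converges in probability.
\end{conjecture}

Our division of the steps of a walk into free, closing and forced steps is a linear version of the method of Broder and Shamir \cite{BS}. Discarding the neighbourhoods of short cycles is an idea from the work of Friedman \cite{F} and Bordenave \cite{Bo}. Comparing the dimension of a subspace with the number of commutator relations on it is familiar from Baudisch's construction \cite{Ba}.

\section{The construction}

Let $V$ and $W$ be vector spaces over $\GF(p)$ of dimensions $m$ and $r$, and let $f:V\times V\to W$ be a uniformly random bilinear map. The group $H_{m,r}$ is the set $V\times W$ with the product
$$(u,a)(v,b)=(u+v,\,a+b+f(u,v)).$$
The elements $(u,a)$ and $(v,b)$ commute exactly when $B(u,v)=f(u,v)-f(v,u)$ is zero. We regard $B$ as a uniformly random linear map $\Lambda^2V\to W$. With $q=p^{-r}$ we have
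\begin{equation}\label{basic}
\Prob(E\le\ker B)=q^{\dim E}\qquad\text{for each } E\le\Lambda^2V.
\end{equation}

\emph{Points}, \emph{lines} and \emph{planes} are subspaces of $V$ of dimensions $1$, $2$ and $3$. We often identify a point with a vector spanning it. There are $n=(p^m-1)/(p-1)$ points, and $nq\le p^d$. Let $\Gamma^*$ be the graph on the points in which distinct $u$ and $v$ are adjacent when $B(u,v)=0$. The radical of $B$ is non-zero with probability at most $p^mq^{m-1}=o(1)$. When it is zero, $\Gamma(H_{m,r})$ arises from $\Gamma^*$ by replacing each point by a clique. So it suffices to prove the theorems for $\Gamma^*$.

For a point $u$, the subspace $C(u)=\{v\in V\mid B(u,v)=0\}$ contains $u$ and has dimension at least $d$.

\begin{lemma}\label{cent} For $j\ge1$, the probability that some point $u$ has $\dim C(u)\ge d+j$ is at most $4p^{m-j(d+j-1)}$.
\end{lemma}

\begin{proof} For such a point, the image of the random map $V/u\to W$ induced by $B(u,\cdot)$ lies in a subspace of codimension $j$. There are at most $4p^{j(r-j)}$ of these subspaces, and each contains the image with probability $p^{-j(m-1)}$.
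\end{proof}

A \emph{track} of length $h$ is a sequence of points $u_0,\dots,u_h$ in which consecutive points are distinct and no three consecutive points are collinear. It is \emph{generic} if its points are linearly independent. It is a \emph{walk} if all its wedges $u_i\wedge u_{i+1}$ lie in $\ker B$. Every shortest path in $\Gamma^*$ is a walk. For $E\le\Lambda^2V$, a \emph{line of $E$} is a line $\la u,v\ra$ with $u\wedge v\in E$.

Suppose that we are given a list of tracks, a subspace $S$ containing their starting points, and a subspace $E\le\Lambda^2S$, which is zero unless we say otherwise. We read the steps of the tracks in order. After the step $u\to v$ we replace $S$ by $S+v$ and $E$ by $E+\la u\wedge v\ra$. In terms of the spaces just before the step, we call it
\begin{itemize}
\item \emph{free} if $v\notin S$;
\item \emph{closing} if $v\in S$ and $u\wedge v\notin E$;
\item \emph{forced} if $u\wedge v\in E$.
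\end{itemize}
A free step increases both $\dim S$ and $\dim E$ by one, a closing step increases only $\dim E$, and a forced step changes nothing. The \emph{type} of the list records these labels.

\begin{lemma}\label{steps} If a step $u\to v$ is followed in its track by a forced step, then $v$ lies on a line of the space $E$ as it was before the step $u\to v$. Hence a free step is never followed by a forced step. If a track ends in the space $S$ as it was at the start of that track, then either all its steps are forced or its last non-forced step is closing.
\end{lemma}

\begin{proof} If $v\wedge w\in E+\la u\wedge v\ra$, then $v\wedge(w+\alpha u)\in E$ for some scalar $\alpha$. This wedge is non-zero because $u,v,w$ are not collinear. The other statements follow.
\end{proof}

We shall use the contraction $u\wedge v\mapsto\xi(u)v-\xi(v)u$ by a linear functional $\xi$. Let $e_1,\dots,e_s$ be independent and let $E_0$ be spanned by some of the wedges $e_i\wedge e_{i+1}$. If $u$ has non-zero $e_i$-coordinate, then contraction by the $i$th coordinate shows that
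\begin{equation}\label{contract}
u\wedge v\in E_0\quad\text{implies}\quad v\in\la u,e_{i-1},e_{i+1}\ra .
\end{equation}
Here and below undefined vectors $e_i$ are zero.

Suppose that we have read $t$ tracks containing $c$ closing steps, starting from $E=0$. Let $e_1,\dots,e_s$ consist of a basis of the initial space followed by the points reached by free steps, in order. Let $E_0$ be spanned by the wedges of the free steps which immediately follow a free step of the same track. A maximal run of free steps either ends its track or is followed by a closing step. Therefore $E$ is spanned by $E_0$ and at most $j=2c+t$ further wedges.

\begin{lemma}\label{lines} With this notation the following hold.
\begin{enumerate}
\item[(i)] For each point $u$, at most $p^{j+3}$ points $v$ satisfy $u\wedge v\in E$.
\item[(ii)] The space $E$ has at most $p^j(ps)^{2j+2}$ lines.
\end{enumerate}
\end{lemma}

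\begin{proof} Part (i) follows from \eqref{contract}, as $\dim E/E_0\le j$. For (ii), write a wedge in $E$ as $\omega_0+\omega_1$, where $\omega_0\in E_0$ and $\omega_1$ is a combination of the further wedges. Then $\omega_0$ has rank at most $2j+2$. The rank of $\sum c_i\,e_i\wedge e_{i+1}$ is at least the number of non-zero $c_i$, so there are at most $(ps)^{2j+2}$ possibilities for $\omega_0$.
\end{proof}

Together with \eqref{basic} this gives a counting rule. For a given initial space and type, the expected number of lists of walks is at most a product with one factor for each step:
\begin{equation}\label{rule}
p^d\ \text{ (free)},\qquad p^{\dim S}q\ \text{ (closing)},\qquad p^{2c+t+3}\ \text{ (forced)}.
\end{equation}

\begin{lemma}\label{path} Let $e_0$ be a point of $S$, let $e_1,\dots,e_h$ be independent modulo $S$, and let $E=E_S+\la e_0\wedge e_1,\dots,e_{h-1}\wedge e_h\ra$ with $E_S\le\Lambda^2S$. Suppose that a track from $e_0$ to $e_h$ has all its wedges in $E$, and that its second point lies in $\la e_0,e_1\ra$. Then it is $e_0,\dots,e_h$. If $S=e_0$, the condition on the second point is automatic.
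\end{lemma}

\begin{proof} The implication \eqref{contract} holds for $E$ when $i\ge1$, and also when $i=0$ and $S=e_0$. This gives the last assertion. Suppose that the track begins $e_0,\dots,e_{i-1},u$ with $1\le i\le h$. Then $u$ lies in $\la e_{i-2},e_{i-1},e_i\ra$ and has non-zero $e_i$-coordinate. If $u$ is the last point, then $u=e_h$ and $i=h$. Otherwise $u$ lies on two lines of $E$, so \eqref{contract} gives $i<h$ and $u\wedge e_{i+1}\in E$. Applying \eqref{contract} to $e_{i+1}$ yields $u\in\la e_i,e_{i+1},e_{i+2}\ra$, whence $u=e_i$. The result follows by induction.
\end{proof}

\section{The diameter}

In this section implied constants are absolute.

\begin{lemma}\label{lower} If $d\ge1$, two given distinct points $x$ and $y$ are almost surely at distance at least $m/(d+2\sqrt d)$.
\end{lemma}

\begin{proof} Read a shortest path from $x$ to $y$, starting with $S=\la x,y\ra$. By Lemma~\ref{steps} it begins with $i-1$ free steps and a closing step, for some $i\ge1$. By \eqref{rule} the expected number of such beginnings is at most $p^{(d+1)i+1-m}$. The sum of these bounds over $i<m/(d+2\sqrt d)$ is at most $2p^{1-\sqrt m/3}$.
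\end{proof}

\begin{lemma}\label{few} There is an absolute constant $K$ with the following property. If $d\ge K$, $a\ge1$ and $(a+1)d\le 4m/5$, then almost surely any two points, equal or not, are joined by at most $p^{Ka}$ walks of length $a$.
\end{lemma}

\begin{proof} Given points $x$ and $z$, start with $S=\la x,z\ra$. Form a list of walks of length $a$ from $x$ to $z$ by adding, for as long as possible, one which has a non-forced step. Each walk on the list has a closing step. If the final list has fewer than $15$ closing steps, then all walks of length $a$ from $x$ to $z$ have their wedges in the final space $E$. By Lemma~\ref{lines}(i) there are then at most $p^{45a}$ of them.

Otherwise cut the list at its fifteenth closing step. What remains has at most $15a$ steps and one of $p^{O(a)}$ types. By \eqref{rule}, the expected number of such lists, over all $x$ and $z$, is at most
$$p^{2m+O(a)}(p^{da}q)^{15}\le p^{-m+O(m/d)}.$$
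This tends to zero if $K$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diameter}] The lower bound is Lemma~\ref{lower}. Put $k=\lceil m/(d-10\sqrt d)\rceil$ and $T=\lceil\sqrt d\,\rceil$, so that $k\ge2$ and $kd\ge m+10k\sqrt d$. We take $d_0$ large enough for the inequalities below. If $k=2$, then $2d>m$ and any two of the spaces $C(x)$ meet non-trivially, as observed in \cite{GPo}. For $k\ge3$ we fix distinct points $x$ and $y$ and make $T$ independent attempts to join them.

Suppose that $k=3$, and condition on $B(x,\cdot)$ and $B(y,\cdot)$. We may assume that $C(x)\cap C(y)=0$. Choose subspaces $X\le C(x)$ and $Y\le C(y)$ of dimension $d-1$ with $x\not\le X$ and $y\not\le Y$. The sum $x+y+X+Y$ is direct, so $B$ is still uniformly distributed on $Y\times X$. Write $Y=Y_1\oplus\la e_1,\dots,e_T\ra$ and condition also on the restriction of $B$ to $Y_1\times X$. We may assume that no point of $X$ is adjacent to a point of $Y_1$. For each $i$, the events $B(e_i,x')\in B(Y_1,x')$, with $x'$ a point of $X$, are pairwise independent and have probability $|Y_1|q$. Each of them gives a path of length $3$ from $x$ to $y$. The expected number that occur is at least $p^{3d-m-T-3}\ge p^{10\sqrt d}$, so by Chebyshev's inequality none occurs with probability at most $p^{-10\sqrt d}$. Different values of $i$ are independent. Hence $x$ and $y$ are at distance greater than $3$ with probability at most $p^{-10d}\le p^{-3m}$, and we may sum over all pairs.

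Now suppose that $k\ge4$. Put $a=\lceil k/2\rceil-1$ and $b=\lfloor k/2\rfloor-1$. Then $a+b+2=k$, $b\ge k/5$ and $a+1\le 3(k-1)/4$, so Lemma~\ref{few} applies to both $a$ and $b$. Let $\mathcal E$ be the event that its conclusion holds for $a$ and $b$, and that $|C(z)|\le p^{d+2k}$ for all points $z$. By Lemmas~\ref{cent} and \ref{few}, $\mathcal E$ holds almost surely.

Write $V=U\oplus\la e_1,\dots,e_T\ra$ with $x,y\in U$, and condition on the restriction of $B$ to $\Lambda^2U$. Let $X$ be the set of ends of the walks in $U$ of length $a$ from $x$. Define $Y$ in the same way from $y$ and $b$. A walk in $U$ can always be extended within $U$ in at least $p^{d-T-1}$ ways. So, with $g=d-2\sqrt d$, the event $\mathcal E$ implies
\begin{equation}\label{XY}
|X|\ge p^{ga},\qquad |Y|\ge p^{gb},\qquad |C(z)\cap U|\le p^{d+2k}\ \text{ for all points $z$ of $U$}.
\end{equation}
These conditions involve only the restriction of $B$ to $\Lambda^2U$, and we assume them. We may also assume that $C(x')\cap C(y')\cap U=0$ for all $x'\in X$ and $y'\in Y$, as otherwise $x$ and $y$ are already within distance $k$.

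Fix $i$. The map $B(e_i,\cdot):U\to W$ is uniformly random. Let $A(x',y')$ be the event that $B(e_i+v,\cdot)$ vanishes on the line $\la x',y'\ra$ for some $v\in U$. This event gives a path of length at most $k$ from $x$ to $y$. As $v\mapsto(B(v,x'),B(v,y'))$ is injective on $U$, it has probability $\sigma=|U|q^2$, and
$$\sigma|X||Y|\ge p^{gk-m}\ge p^{8k\sqrt d}.$$

Events belonging to disjoint lines are independent. Suppose that two of the lines meet in a point $z$. Given $B(e_i,\cdot)$ on the first line, at most $|C(z)\cap U|$ vectors $v$ satisfy $B(e_i+v,z)=0$, and each of them works for the second line with probability $q$. So the conditional probability of the second event is at most $p^{d+2k}q=\sigma p^{2k+T}$. Given $(x',y')$, at most $p^4$ pairs in $X\times Y$ span the same line, and at most $p^3(|X|+|Y|)$ span a line meeting it. By Chebyshev's inequality, the probability that no $A(x',y')$ occurs is at most
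$$\frac{p^4}{\sigma|X||Y|}+p^{2k+T+3}\Big(\frac1{|X|}+\frac1{|Y|}\Big)\le p^{-3k\sqrt d}.$$
The $T$ maps $B(e_i,\cdot)$ on $U$ are independent. Thus the probability that $\mathcal E$ holds and that $x$ and $y$ are at distance greater than $k$ is at most $p^{-3kd}\le p^{-3m}$. Summing over all pairs completes the proof.
\end{proof}

\section{The large component}

In this section $d\in\{3,4\}$ and implied constants depend only on $p$. In particular $q$ has the same order as $1/n$. We write $\varepsilon$ for a positive constant, which we decrease when necessary. A subspace $A$ is \emph{isolated} if $C(u)=A$ for every point $u$ of $A$; its points then form a component of $\Gamma^*$. Our aim is to join any two points which lie in no isolated plane.

A walk arriving at a point $u$ can be continued in exactly
$$\beta(u)=\frac{|C(u)|-p^2}{p-1}$$
ways, and $\beta(u)\ge p^2$. Let $\Delta$ be the maximum degree of $\Gamma^*$. Lemma~\ref{cent} with $j=\lceil m^{2/3}\rceil$ shows that $\Delta\le n^{o(1)}$ outside an event of probability $O(n^{-10})$.

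Call a point $z$ \emph{$j$-bad} if two different walks from $z$, of the same length at most $j$, end at the same point. If we read two such walks starting with $S=z$, we must meet a closing step. Otherwise the first would be generic and the second would consist of forced steps, contrary to Lemma~\ref{path}. Put $L=\lceil\log^2m\rceil$ and $h=\lfloor m^{1/4}\rfloor$. By \emph{bad} we mean $L$-bad.

\begin{lemma}\label{bad} The sum of the degrees of the bad points has expectation at most $p^{O(L)}$.
\end{lemma}

\begin{proof} Cut the two walks from a bad point $z$ at the first closing step. By \eqref{rule}, the expected number of the resulting lists, over all $z$, is at most $nq\,p^{O(L)}$. Conditional on one of these lists consisting of walks, the expected degree of $z$ is at most $p^{2L+1}+nq$.
\end{proof}

\begin{lemma}\label{local} Almost surely, every point which lies in no isolated plane has at least $p^{2h-2}$ points within distance $3h$.
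\end{lemma}

\begin{proof} Put $\rho(S)=\dim(\Lambda^2S\cap\ker B)$. By \eqref{basic}, the expected number of subspaces $S$ of dimension $s$ with $\rho(S)>s$ is at most $p^{ms+O(s^3)}q^{s+1}=p^{-m+O(s^3)}$. So we may assume that
\begin{equation}\label{sparse}
\rho(S)\le\dim S\quad\text{whenever}\quad\dim S\le 4h+1.
\end{equation}
Call $S$ \emph{full} if $\rho(S)=\dim S\le 2h+1$. An \emph{exit} of $S$ is a point $z$ of $S$ with a neighbour $z_1\notin S$.

Suppose that a full subspace $S$ has an exit $z$. We claim that the walks of length $h$ beginning $z,z_1$ have distinct ends. Read two with the same end, starting from $S$ and $E=\Lambda^2S\cap\ker B$. By \eqref{sparse} there is no closing step. So the first walk consists of free steps and the second of forced steps, and they are equal by Lemma~\ref{path}. This proves the claim, and so there are at least $p^{2h-2}$ points within distance $h$ of $z$.

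Let $x$ lie in no isolated plane. If $x$ is not $h$-bad, the result is clear. Otherwise, reading two walks from $x$ up to the first closing step gives a full subspace $S$ containing $x$. It suffices to find an exit of some full subspace within distance $2h$ of $x$, so suppose that there is none. Then every walk of length $2h+1$ from $x$ lies in $S$, and so is not generic. Let $x=u_0,\dots,u_s$ be a shortest non-generic walk from $x$. Then $3\le s\le 2h+1$ and $A=\la u_0,\dots,u_{s-1}\ra$ is full. The wedges $u_i\wedge u_{i+1}$ with $i\le s-2$ span a hyperplane $E_0$ of $\Lambda^2A\cap\ker B$.

Neither $u_0$ nor $u_{s-1}$ is an exit of $A$. As $d\ge3$, there are $z\in C(u_0)\setminus\la u_0,u_1\ra$ and $w\in C(u_{s-1})\setminus\la u_{s-2},u_{s-1}\ra$, and these lie in $A$. By \eqref{contract}, neither $u_0\wedge z$ nor $u_{s-1}\wedge w$ lies in $E_0$. Hence $u_0\wedge z-\alpha\,u_{s-1}\wedge w\in E_0$ for some scalar $\alpha$. Contraction by the $u_0$-coordinate gives $z\in\la u_0,u_1,u_{s-1}\ra$, so $u_{s-1}\in C(u_0)$.

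The same argument applies with $u_{s-1}+u_{s-2}$ in place of $u_{s-1}$. Therefore $u_{s-2}\in C(u_0)$. If $s\ge4$, then $u_0,\dots,u_{s-2},u_0$ is a shorter non-generic walk. So $s=3$, and $A$ is a plane whose points are pairwise adjacent. None of them is an exit, so $A$ is isolated. This contradicts the choice of $x$.
\end{proof}

To pass from these small neighbourhoods to the whole graph, we weight walks by their probabilities. Let $\nu$ be the nullity of a uniformly random $r\times(m-3)$ matrix, and put
$$\gamma_b=\Ex\Big(\frac{p^{3+\nu}-p^2}{p-1}\Big)^{-b}\qquad(b=1,2).$$
Thus $\gamma_b$ is the expectation of $\beta(v)^{-b}$ given that a specified track $u,v,w$ is a walk. Summing over $w$, we obtain
\begin{equation}\label{gamma}
(n-p-1)\,q\,\gamma_1=1.
\end{equation}
We have $\Prob(\nu=1)\ge\kappa/p$. Consequently $\gamma_1$ and $\gamma_2$ are bounded away from zero. Also $\gamma_2\le\theta\gamma_1$ for a constant $\theta<p^{-2}$, because $\beta\ge p^2$ always and $\beta>p^2$ when $\nu=1$. Fix $\delta\in(0,1/4)$ with $\theta^{1/2-\delta}<p^{-1}$, and put
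$$\ell=\lfloor(1/2-\delta)m\rfloor,\qquad a=\lfloor\ell/2\rfloor .$$
Then
\begin{equation}\label{ell}
p^{2\ell}q\le n^{-\varepsilon}\qquad\text{and}\qquad\theta^\ell\le qn^{-\varepsilon}.
\end{equation}

\begin{lemma}\label{weights} Let $e_1,\dots,e_s$ be independent, with $s\le2\ell$. Let $E_0\le E\le\Lambda^2\la e_1,\dots,e_s\ra$, where $E_0$ is spanned by some of the $e_i\wedge e_{i+1}$ and $\dim E/E_0\le j$. Let $R$ be a set of indices $i$ for which $e_{i-1}\wedge e_i$ and $e_i\wedge e_{i+1}$ are non-zero elements of $E_0$. Then, for large $m$ and $b=1,2$,
$$\Ex\Big[1_{E\le\ker B}\prod_{i\in R}\beta(e_i)^{-b}\Big]\le 2q^{\dim E}\gamma_b^{|R|-j}.$$
\end{lemma}

\begin{proof} Extend the $e_i$ to a basis of $V$ and condition on $E\le\ker B$. Reveal the entries $B(e_i,e_k)$ with $i<k$ in lexicographic order, calling those with first index $i$ the $i$th row. Exactly $\dim E$ entries are determined by earlier ones, and each of the others is uniform given the earlier ones. At most $j$ rows contain a determined entry other than those given by the generators of $E_0$.

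Let $i\in R$ index any other row, and condition on the earlier rows. Then $\dim C(e_i)-3$ is the nullity of the matrix with columns $B(e_i,e_k)$, $|k-i|\ge2$. The columns with $k<i$ are known, and the others are independent and uniform. The nullity is stochastically smallest when the known columns are linearly independent. For a uniformly random matrix, this independence has probability at least $1-p^{s-r}$. So the conditional expectation of $\beta(e_i)^{-b}$ is at most $\gamma_b/(1-p^{s-r})$. Since $\beta(e_i)$ depends only on the first $i$ rows, we may multiply these bounds, using $\beta\ge1$ for the excepted rows.
\end{proof}

For a track $\pi=(u_0,\dots,u_\ell)$ define
$$w_0(\pi)=\prod_{0<i<\ell}\frac1{\beta(u_i)},\qquad w(\pi)=\frac{\beta(u_a)\beta(u_{a+1})}{\deg(u_0)\deg(u_\ell)}\,w_0(\pi).$$
Then $\Delta^{-2}w_0\le w\le\Delta^2w_0$. For any point $z$ and any $i$,
\begin{equation}\label{stationary}
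\text{the walks of length $\ell$ with $u_i=z$ have total $w_0$-weight }\deg(z).
\end{equation}
Call $u_a\to u_{a+1}$ the \emph{middle step} of $\pi$. Removing it leaves two \emph{halves}. If these are walks, then $w(\pi)$ is the probability that they are traced by independent random walks from $u_0$ and $u_\ell$, each step being chosen uniformly among the possible continuations.

For distinct points $x$ and $y$, let $Z(x,y)$ be the sum of $w(\pi)$ over the walks $\pi$ of length $\ell$ from $x$ to $y$ which contain no bad point. The following estimate is the main step in the proof of Theorem~\ref{threshold}.

\begin{lemma}\label{main} Almost surely $\sum_{x\ne y}(Z(x,y)-q)^2\le n^{-2\varepsilon}$.
\end{lemma}

\begin{proof} Fix $x\ne y$. All lists are read starting from $S=\la x,y\ra$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose that $u$ and $v$ are independent modulo a subspace $U$. Then the event $B(u,v)=0$ has probability $q$ and is independent of the family of maps $B(z,\cdot)$, $z\in U$.
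\end{itemize}
This follows by extending a basis of $U$ by $u$ and $v$.

\emph{The first moment.} Let $Z'(x,y)$ be the sum of $w(\pi)$ over all generic walks of length $\ell$ from $x$ to $y$, with bad points allowed. Apply $(*)$ to the middle step. It shows that $\Ex Z'(x,y)/q$ is the probability that all steps of the two random half-walks are free. If they are not, the first step which is not free is closing. By Lemma~\ref{weights} and \eqref{gamma}, this happens at any given position with probability $O(p^\ell q)$. Hence
\begin{equation}\label{first}
q(1-n^{-\varepsilon})\le\Ex Z'(x,y)\le q.
\end{equation}

\emph{A count of configurations.} A \emph{configuration} is either a pair $(\pi,\pi')$ of tracks of length $\ell$ from $x$ to $y$, or an initial part of such a pair which ends with a closing step. Its weight is the product of the factors of $w(\pi)w(\pi')$ attached to its positions; for an initial part we omit the last position. Its \emph{contribution} is the expectation of this weight on the event that it consists of walks without bad points. Thus $\Ex Z(x,y)^2$ is the total contribution of the pairs.

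Let $c$ be bounded. There are $m^{O(1)}$ types with $c$ closing steps, since a type is determined by the positions of the closing steps and the starts of the runs of free steps. We claim that the configurations of one such type, with $F$ forced steps, contribute at most
\begin{equation}\label{count}
n^{o(1)}\,p^{-2F}\prod_{i=1}^c(M_i\,q).
\end{equation}
Here $M_i=p^{\dim S}\le p^{2\ell}$, with $S$ taken at the $i$th closing step, except that $M_i=1$ if this is the last non-forced step of a complete track.

Let $f$ be the number of free steps. All but $O(1)$ of the points reached by free steps carry a factor $1/\beta$ and can be included in the set $R$ of Lemma~\ref{weights}. All but $O(1)$ of the positions reached by forced steps carry a factor at most $p^{-2}$. So one configuration contributes $O(q^{f+c}\gamma_1^{f}p^{-2F})$.

We now count the configurations. A free step has at most $n$ choices, and $(nq\gamma_1)^f=1+o(1)$ by \eqref{gamma}. A closing step has at most $p^{\dim S}$ choices. If it is the last non-forced step of a complete track, then by Lemma~\ref{steps} it ends at $y$ or on a line of $E$. It then has only $m^{O(1)}$ choices, by Lemma~\ref{lines}(ii).

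Finally, cut each run of forced steps into segments of length $L$ and one shorter segment. In a configuration with non-zero contribution, each segment must be the only track of its length, with its two ends, whose wedges lie in the current space $E$. Otherwise its first point would be bad whenever $E\le\ker B$. So the runs are determined by the ends of their $O(m/L)$ segments, and each end lies on a line of $E$. This gives $m^{O(m/L)}=n^{o(1)}$ choices and proves \eqref{count}.

\emph{The second moment.} We show that
\begin{equation}\label{second}
\Ex Z(x,y)^2\le q^2(1+n^{-\varepsilon}).
\end{equation}
By \eqref{ell} there is a constant $c_0$ with $(p^{2\ell}q)^{c_0}\le n^{-10}$. Cut each pair with at least $c_0$ closing steps at the $c_0$th one. For every $B$, the completions of such an initial part to a pair of walks multiply its weight by at most $n^4$ in total. Indeed, at each position other than the ends of the tracks and of the two middle steps, the factor is the reciprocal of the number of continuations. By \eqref{count} these pairs contribute at most $n^{-6+o(1)}$. We may therefore assume that the number of closing steps is bounded.

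If $\pi$ has only one closing step, then it is generic. For the preceding steps are free, and at that stage $E\le\Lambda^2S'$ for a subspace $S'$ not containing $y$. If further steps followed, they would be forced, and by Lemma~\ref{steps} the rest of $\pi$ would lie in $S'$.

Consider the pairs in which some track is not generic. At the cost of a factor $2$, we may assume that this track is $\pi$. So $\pi$ has at least two closing steps. If $\pi'$ has a closing step, then \eqref{count} gives the bound $n^{o(1)}q^2\cdot p^{2\ell}q$. Otherwise all steps of $\pi'$ are forced. As $\pi$ spans a space of dimension at most $\ell+1$, the bound is then $n^{o(1)}q\cdot p^{\ell+1}q\cdot p^{-2\ell}$. Both bounds are at most $q^2n^{-\varepsilon}$.

Now let $\pi$ and $\pi'$ both be generic. If $\pi'$ has no closing step, then $\pi'=\pi$ by Lemma~\ref{path}. By Lemma~\ref{weights} with $b=2$, \eqref{gamma} and \eqref{ell}, these pairs contribute
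$$O(n^{\ell-1}q^\ell\gamma_2^\ell)=O(q\theta^\ell)=O(q^2n^{-\varepsilon}).$$
If $\pi'$ has at least two closing steps, or has one closing step and at least $\ell/4$ forced steps, then \eqref{count} again gives at most $q^2n^{-\varepsilon}$.

In the remaining pairs, $\pi'=(u'_0,\dots,u'_\ell)$ consists of forced steps, free steps, one closing step and forced steps, in that order. Moreover $u'_a$ and $u'_{a+1}$ are reached by free steps. Let $U$ be the span of $\pi$. The points of the initial forced run lie in $U$. A point $u'_i$ reached by the closing step or later is either $y$ or is followed by a forced step. In the latter case
$$u'_i\wedge u'_{i+1}+\sum_{j<i}\alpha_j\,u'_j\wedge u'_{j+1}\in\Lambda^2U$$
for some scalars $\alpha_j$. As $\pi'$ is generic, some functional is $1$ on $u'_{i+1}$ and $0$ on $u'_0,\dots,u'_i$. Contraction by it gives $u'_i\in U$.

Thus every point of $\pi'$ not reached by a free step lies in $U$. It follows that $u'_a$ and $u'_{a+1}$ are independent modulo the span of the points at all other positions of $\pi$ and $\pi'$. Drop the condition on bad points and apply $(*)$ to the middle step of $\pi'$. This produces a factor $q$. The sum of $w(\pi')$ over the tracks whose halves are walks is at most $1$. So these pairs contribute at most $q\,\Ex Z'(x,y)\le q^2$, and \eqref{second} follows.

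\emph{Conclusion.} Let $Z''(x,y)$ be the sum of $w(\pi)$ over the walks of length $\ell$ from $x$ to $y$ which contain a bad point. Then $Z\ge Z'-Z''$. By \eqref{stationary}, Lemma~\ref{bad} and the bound on $\Delta$,
$$\Ex\sum_{x\ne y}Z''(x,y)\le\Ex\Big[(\ell+1)\Delta^2\sum_{z\text{ bad}}\deg(z)\Big]\le n^{o(1)}.$$
With \eqref{first} and \eqref{second} this gives
$$\Ex\sum_{x\ne y}(Z(x,y)-q)^2\le 3n^2q^2n^{-\varepsilon}+qn^{o(1)}.$$
Apply Markov's inequality and decrease $\varepsilon$.
\end{proof}

\begin{lemma}\label{giant} Almost surely, any two points which lie in no isolated plane are at distance $O(m)$.
\end{lemma}

\begin{proof} We may assume the conclusions of Lemmas~\ref{local} and \ref{main}, that $\Delta\le n^{o(1)}$, and that the degrees of the bad points sum to at most $p^{L^2}$. Let $A$ be a set of at least $p^{2h-2}$ points, and let $A^+$ be the set of points within distance $\ell$ of $A$.

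By \eqref{stationary}, the walks of length $\ell$ starting in $A$ have total $w_0$-weight $D=\sum_{x\in A}\deg(x)$, and $D\ge|A|$. Those containing a bad point have weight at most $(\ell+1)p^{L^2}=o(D)$. If $u_{\ell-L}$ is not bad, at most one continuation from it returns to $u_0$. So the remaining walks with $u_\ell=u_0$ have weight at most $p^{-2L}D$. Hence, by Lemma~\ref{main} and the Cauchy--Schwarz inequality,
$$\frac{|A|}{2\Delta^2}\le\sum_{x\in A,\ y\in A^+,\ x\ne y}Z(x,y)\le q|A||A^+|+n^{-\varepsilon}\sqrt{|A||A^+|}.$$
Therefore
$$|A^+|\ge\min\Big\{\frac1{4q\Delta^2},\ \frac{n^{2\varepsilon}|A|}{16\Delta^4}\Big\}.$$

Start with the neighbourhood supplied by Lemma~\ref{local} and apply this inequality a bounded number of times. We find that every point outside the isolated planes has $n^{1-o(1)}$ points within distance $O(m)$. If two sets $A$ and $A'$ of this size were at distance greater than $\ell$, then $Z$ would vanish on $A\times A'$. The sum in Lemma~\ref{main} would then be at least $q^2|A||A'|=n^{-o(1)}$, a contradiction.
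\end{proof}

\section{The small components}

It remains to count isolated subspaces. Let $d\in\{2,3\}$ and $J=(p^d-1)/(p-1)$. A subspace $A$ is \emph{isotropic} if $\Lambda^2A\le\ker B$. The proof of the next lemma is a moment calculation of Cohen--Lenstra type. The case of a single line is closely related to the count of matrices with no eigenvalue in the ground field; compare \cite{S}.

\begin{lemma}\label{isolated} Fix $j$, and let $A_1,\dots,A_j$ be subspaces of dimension $d$ whose sum is direct. Conditional on their being isotropic, the probability that they are all isolated tends to $\kappa^{jJ}$.
\end{lemma}

\begin{proof} For each point $u$ of $A_i$ put $\nu_u=\dim C(u)/A_i$, and fix an integer $k_u\ge0$. We first show that the expected number of ways to choose, for every $u$, an ordered independent $k_u$-tuple in $C(u)/A_i$ tends to $1$. Represent the chosen vectors in fixed complements to the $A_i$, and put $A=\sum A_i$. Since $|V/A_i|=1/q$, the choices in which all the vectors together are independent modulo $A$ contribute $1+o(1)$.

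For any other choice, list the vectors $v_1,v_2,\dots$, with corresponding points $u_1,u_2,\dots$. Suppose that they span a space of dimension $s$ modulo $A$. Each $v_t$ outside the span of $A$ and the earlier vectors gives a wedge $u_t\wedge v_t$ which is independent of $\sum\Lambda^2A_i$ and the earlier wedges. The same holds for the first $v_t$ inside that span. To see this, write $v_t=v+\sum_{g<t}\alpha_gv_g$ with $v\in A$, and let $u_t\in A_i$. A dependence would force $u_g=u_t$ whenever $\alpha_g\ne0$, and also $v\in A_i$. This contradicts the independence of the tuple belonging to $u_t$. So the choices with a given $s$ contribute $O(p^{ms}q^{s+1})=o(1)$.

Let $t_k(\nu)$ be $p^{k(k-1)/2}$ times the number of $k$-dimensional subspaces of $\GF(p)^\nu$. Put $\tau_k=\prod_{i=1}^k(p^i-1)^{-1}$. We have shown that
$$\Ex\prod_ut_{k_u}(\nu_u)\longrightarrow\prod_u\tau_{k_u}.$$
The Gaussian binomial coefficients satisfy
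$$\sum_{k\le K}(-1)^kt_k(\nu)=(-1)^Kp^{K(K+1)/2}\genfrac{[}{]}{0pt}{}{\nu-1}{K}_p\qquad(\nu\ge1).$$
So for every $\nu\ge0$ the sum on the left differs from $1_{\nu=0}$ by at most $t_{K+1}(\nu)$. Multiply over all $u$ and take expectations. The probability that every $\nu_u$ is zero then differs from $\big(\sum_{k\le K}(-1)^k\tau_k\big)^{jJ}$ by at most $(1+\tau_{K+1})^{jJ}-1+o(1)$. Now let $K\to\infty$ and use Euler's identity $\sum_k(-1)^k\tau_k=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}] Composing $B$ with a projection of $W$ can only add edges to $\Gamma^*$. It therefore suffices to treat $d=2,3,4$. When $d=4$ there are no isolated planes, and the result is Lemma~\ref{giant}. For $d=2,3$ let $N$ be the number of isolated subspaces of dimension $d$.

Suppose that $d=2$. The number of lines has order $n^2$, so Lemma~\ref{isolated} shows that $\Ex N$ has order $n$. Distinct isolated lines are disjoint, so the same lemma gives $\Ex N(N-1)\sim(\Ex N)^2$. By Chebyshev's inequality $N\ge2$ almost surely, which proves (i).

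Suppose that $d=3$. The expected number of isotropic planes tends to $\prod_{i=1}^3(1-p^{-i})^{-1}$. By Lemma~\ref{isolated}, the expected number of ordered $j$-tuples of isolated planes whose sum is direct tends to $\lambda_p^j$.

Consider instead distinct planes $A_1,\dots,A_j$ whose sum is not direct and has dimension $s$. Add them one at a time. A plane which raises $\dim\sum A_i$ by $3$, $2$ or $1$ raises $\dim\sum\Lambda^2A_i$ by at least $3$, $3$ or $2$ respectively. Suppose that the first plane to spoil directness lies in the sum of its predecessors. It still raises $\dim\sum\Lambda^2A_i$, because for a direct sum of planes every line of $\sum\Lambda^2A_i$ lies in a single $A_i$. In all cases $\dim\sum\Lambda^2A_i\ge s+1$. So the expected number of such isotropic tuples is $O(p^{ms}q^{s+1})=o(1)$.

Hence the $j$th factorial moment of $N$ tends to $\lambda_p^j$ for every $j$, and $N$ converges in distribution to a Poisson variable of mean $\lambda_p$. By Lemma~\ref{giant}, almost surely the points outside the isolated planes form one further component, of diameter $O(m)$. This proves (ii) and completes the proof.
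\end{proof}

We close with a numerical comparison. For $p=2$ we have $e^{-\lambda_2}\approx0.9995$, so the isolated planes are easy to miss in experiments. In the simulations reported in the preprint version of \cite{HZ} for $m=7$ and $m=8$, every graph with $d=3$ was connected, while about $80\%$ and $98\%$ of those with $d=2$ were disconnected.

\begin{thebibliography}{99}

\bibitem{Ba} A. Baudisch, A new uncountably categorical group, \emph{Trans. Amer. Math. Soc.} 348 (1996), 3889--3940.

\bibitem{Bo} C. Bordenave, A new proof of Friedman's second eigenvalue theorem and its extension to random lifts, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020), 1393--1439.

\bibitem{BS} A. Broder and E. Shamir, On the second eigenvalue of random regular graphs, \emph{28th Annual Symposium on Foundations of Computer Science} (1987), 286--294.

\bibitem{C} G. Cutolo, On a construction by Giudici and Parker on commuting graphs of groups, \emph{J. Combin. Theory Ser. A} 192 (2022), 105666.

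\bibitem{F} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008), no. 910.

\bibitem{GP} M. Giudici and C. Parker, There is no upper bound for the diameter of the commuting graph of a finite group, \emph{J. Combin. Theory Ser. A} 120 (2013), 1600--1603.

\bibitem{GPo} M. Giudici and A. Pope, On bounding the diameter of the commuting graph of a group, \emph{J. Group Theory} 17 (2014), 131--149.

\bibitem{HZ} P. Hegarty and D. Zhelezov, On the diameters of commuting graphs arising from random skew-symmetric matrices, \emph{Combin. Probab. Comput.} 23 (2014), 449--459. Preprint version: Can connected commuting graphs of finite groups have arbitrarily large diameter?, arXiv:1204.5456, where the conjecture is Conjecture 3.4.

\bibitem{IJ} A. Iranmanesh and A. Jafarzadeh, On the commuting graph associated with the symmetric and alternating groups, \emph{J. Algebra Appl.} 7 (2008), 129--146.

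\bibitem{MP} G. L. Morgan and C. W. Parker, The diameter of the commuting graph of a finite group with trivial centre, \emph{J. Algebra} 393 (2013), 41--59.

\bibitem{S} R. Stong, Some asymptotic results on finite vector spaces, \emph{Adv. in Appl. Math.} 9 (1988), 167--199.

\end{thebibliography}

\end{document}
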